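\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Per}{\operatorname{Per}}

\title{On the Sharkovskii Order of an Arbitrary Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a finite tree. We say that $n$ forces $m$ on $T$ if every continuous map $T\to T$ with a point of period $n$ has a point of period $m$. This relation was found by Sharkovskii for the interval and by Baldwin for stars. We determine it for every tree: the periods forced by $n$ form the intersection of finitely many explicit sets, indexed by the ways of nesting disjoint limbs in $T$. Moreover, every map with a point of period $n$ has all the periods in one of these sets, with at most two exceptions. As a consequence we obtain the sharp form of Blokh's theorem on periods which imply almost all periods.
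\end{abstract}

\section{Introduction}

By a tree we mean a finite connected graph without circuits and with at least one edge, regarded as a topological space. A subtree is a nonempty closed connected subset, possibly a point. Maps are continuous, the period of a point is its least period, and $\Per(f)$ is the set of periods of the periodic points of $f$.

\begin{defn}
We say that $n$ \emph{forces} $m$ on the tree $T$ if $m\in\Per(f)$ for every map $f:T\to T$ with $n\in\Per(f)$.
\end{defn}

On the interval this relation is Sharkovskii's order \cite{Sh}. The search for its analogue on an arbitrary tree led Bogatyi and Shavgulidze \cite{BS} to covering systems of intervals, and their conjecture on such systems was proved by Wang \cite{Wang}. Here we return to the problem about trees.

For stars it was solved by Baldwin \cite{Ba}, following the work of Alsed\`a, Llibre and Misiurewicz \cite{ALM} on the triod. For other trees there are exact results for special maps, such as those which fix all branch points \cite{BL} or permute the vertices cyclically \cite{Be2}. For general maps of a tree with $e$ endpoints, Blokh \cite{Bl1} proved that a period $n>1$ with no prime factor $\le e$ forces all periods greater than $2e(n-1)$. Alsed\`a and Ye \cite{AY} described $\Per(f)$ up to a finite set. The closest earlier result is due to Alsed\`a, Juher and Mumbr\'u \cite{AJM}: $\Per(f)$ is the union of finitely many initial segments of Baldwin's orders and a finite set, where the possible orders and the size of the finite set are bounded in terms of $T$. They also show that sets of this form occur on suitable trees. These results on general maps leave finitely many periods undetermined, so they do not decide in general whether a given $n$ forces a given $m$ on a given tree. To state the answer we need two definitions.

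\begin{defn}
A point of valence two cuts a tree into two subtrees. Each of them is called a \emph{limb}, and the point is its \emph{root}. Every tree \emph{carries} the empty sequence. Inductively, a tree carries $(p_1,\ldots,p_k)$ if it has $p_1$ pairwise disjoint limbs, each of which carries $(p_2,\ldots,p_k)$. We denote by $\Sigma(T)$ the set of infinite sequences of integers $\ge2$ all of whose initial segments are carried by $T$.
\end{defn}

The set $\Sigma(T)$ is finite. Indeed, no $p_i$ exceeds the number of endpoints of $T$, and if $p_i\ge3$, then $T$ has at least $2^{i-1}$ branch points.

\begin{defn}
Let $\sigma=(p,\sigma')$ be an infinite sequence of integers $\ge2$ with first term $p$. The \emph{tail} $S_\sigma(n)$ is defined by $S_\sigma(1)=\{1\}$ and, for $n>1$,
$$
S_\sigma(n)=\begin{cases}
\{1\}\cup p\,S_{\sigma'}(n/p)&\text{if }p\mid n,\\
\{1,n\}\cup\{an+bp:\ a\ge0,\ b\ge1\}&\text{if }p\nmid n.
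\end{cases}
$$
We write $S_p(n)$ when $\sigma=(p,2,2,\ldots)$.
\end{defn}

\begin{thm}\label{main}
For every tree $T$, the set of periods forced by $n$ on $T$ is
$$\bigcap_{\sigma\in\Sigma(T)}S_\sigma(n).$$
\end{thm}

The tails also describe individual maps, with an error that does not grow with the tree.

\begin{thm}\label{tails}
Let $T$ be a tree and $n\ge1$.\par
(1) If $f:T\to T$ and $n\in\Per(f)$, then for some $\sigma\in\Sigma(T)$ all but at most two elements of $S_\sigma(n)$ belong to $\Per(f)$.\par
(2) For every $\sigma\in\Sigma(T)$ there is $f:T\to T$ with $n\in\Per(f)\subseteq S_\sigma(n)$.
\end{thm}

\begin{exmp}
(1) If $T$ is a star with $e$ endpoints, then $\Sigma(T)$ consists of the sequences $(p,2,2,\ldots)$ with $2\le p\le e$. We recover the relation found by Baldwin and, for $e=2$, Sharkovskii's order.\par
(2) For the tree shaped like the letter H, the set $\Sigma(T)$ consists of $(p,2,2,\ldots)$ for $p=2,3,4$ and of $(2,3,2,2,\ldots)$. Period $5$ forces exactly $1,5,8,9,12,13,14$ and all $m\ge16$.\par
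(3) The relation is not determined by the number of endpoints. On the star with six endpoints, $14$ forces $34$. On the tree with two branch points of valence four it does not, because this tree carries $(2,4,2,2,\ldots)$ and $17\notin S_4(7)$.
\end{exmp}

\begin{cor}
Let $T$ have $e\ge3$ endpoints, and let $n>1$ have no prime factor $\le e$. Then $n$ forces every $m>(e-1)n$, and it does not force $(e-1)n$.
\end{cor}
\begin{proof}
The first term $p\le e$ of any $\sigma\in\Sigma(T)$ is prime to $n$. So every $m>(p-1)n$ equals $an+bp$ with $0\le a<p$ and $b\ge1$. On the other hand, $(e-1)n\notin S_e(n)$.
\end{proof}

Our proof is an induction in which a tree is replaced by several smaller ones. The main lemma is therefore stated for maps which permute several trees. Subscripts of cyclically arranged objects are always read modulo their number.

\begin{defn}
A \emph{cyclic system} on $T_0,\ldots,T_{q-1}$ is a map $f$ of the disjoint union $F$ of these trees into itself with $f(T_i)\subseteq T_{i+1}$. Here we allow $T_i$ to be a point.

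Let $p\ge2$. A cyclic system $f'$ on $T'_0,\ldots,T'_{pq-1}$ is a \emph{division} of $f$ if $\Per(f')\subseteq\Per(f)$ and each $T_i$ has $p$ pairwise disjoint limbs which contain, respectively, homeomorphic copies of the $p$ trees $T'_t$ with $t\equiv i\pmod q$.
\end{defn}

All periods of a cyclic system are multiples of $q$. Since trees have the fixed point property, $q$ itself is a period.

\begin{lem}\label{key}
Let $f$ be a cyclic system on $T_0,\ldots,T_{q-1}$, where $T_0$ has at most $e$ endpoints, and let $n\in\Per(f)$, $n>q$. Suppose that $f$ has no division $f'$ with $n\in\Per(f')$. Then there are integers $p\ge2$ and $j$ such that, with $d=pq$ and $\kappa=\lfloor e/p\rfloor$, we have $\kappa/2<j\le\kappa$ and $\Per(f)$ contains the following numbers:\par
(a) $d$;\par
(b) $bjd$ for every $b\ge2$;\par
(c) every $m=an+bd$ with $a,b\ge1$ which satisfies at least one of the three conditions
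$$a\ge2,\qquad b\ge\kappa,\qquad d\mid m\ \text{ and }\ m\ge2\kappa d.$$
\end{lem}

\begin{rem}
(1) A connected graph which is not a tree retracts onto a circle. Composing the retraction with a rotation shows that on such a graph $n$ forces only $n$. So Theorem \ref{main} settles the question for all finite connected graphs.\par
(2) Theorem \ref{tails}(1) is false if no exception is allowed. Let $u,v$ be the branch points of the letter H and let $x_0$ lie between them. Let $x_1,x_3$ be the endpoints adjacent to $v$, and $x_2,x_4$ those adjacent to $u$. Let $f$ exchange $u$ and $v$, send $x_i$ to $x_{i+1}$ for $i\in\ZZ_5$, and be affine between these seven points. An orbit of period $3$ or $4$ would have to stay in $[x_0,v]$, which is impossible. But every tail $S_\sigma(5)$ with $\sigma\in\Sigma(T)$ contains $3$ or $4$.\par
(3) The proofs below are self-contained, but several ideas in them come from earlier work. Nested limbs are the shape of Blokh's snowflakes \cite{Bl2}, and the choice of a shortest cycle of subtrees also appears there. Our divisions are a variant of those in \cite{AY}. The points $y_t$ of Proposition \ref{blocks} are used in \cite{Ba,Bl1}, and the spiral maps of Section 3 are adapted from the examples for stars in \cite{ALM,Ba}.
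\end{rem}

Section 2 derives the existence of the required periods from Lemma \ref{key}, and Section 3 constructs maps which avoid the other periods. In Section 4 we replace a cyclic system by maps of a finite set and prove a counting theorem. Lemma \ref{key} is proved in Section 5.

\section{Reduction to the Main Lemma}

We write $[x,y]$ for the arc between two points of a tree. For a subtree $Y$, we denote by $r_Y$ the retraction which sends each point to the nearest point of $Y$. It sends points outside $Y$ to the boundary of $Y$, and $r_Z\circ r_Y=r_Z$ for $Z\subseteq Y$. If $r_Y(x)\ne r_Y(y)$, then $[r_Y(x),r_Y(y)]=[x,y]\cap Y$. In particular, $r_Y$ is constant on any subtree which meets $Y$ in at most one point.

We need three simple properties of $\Sigma(T)$.

\begin{itemize}
\item If $T$ has at least $p$ endpoints, then $(p,2,2,\ldots)\in\Sigma(T)$.
\item $(p,\sigma')\in\Sigma(T)$ if and only if $T$ has $p$ disjoint limbs $L$ with $\sigma'\in\Sigma(L)$. This holds because the limbs of $T$ have only finitely many homeomorphism types.
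\item If a tree $Y$ is contained in $T$, then $\Sigma(Y)\subseteq\Sigma(T)$. Indeed, after moving their roots slightly, disjoint limbs $L$ of $Y$ are contained in the disjoint limbs $r_Y^{-1}(L)$ of $T$, and we use induction on the length of an initial segment.
\end{itemize}

\begin{prop}\label{red}
Let $f$ be a cyclic system on $T_0,\ldots,T_{q-1}$ with $qN\in\Per(f)$, $N\ge2$, and let $\Sigma=\bigcap_i\Sigma(T_i)$.\par
(1) For some $\sigma\in\Sigma$ we have $qM\in\Per(f)$ for all but at most two $M\in S_\sigma(N)$.\par
(2) If $M\in S_\sigma(N)$ for every $\sigma\in\Sigma$, then $qM\in\Per(f)$.
\end{prop}

\begin{proof}[Proof, assuming Lemma \ref{key}]
We use induction on $N$. No $T_i$ is a point, since $N\ge2$. Renumber the trees cyclically so that $T_0$ has the least number $e$ of endpoints. For $2\le k\le e$ we have $(k,2,2,\ldots)\in\Sigma$ and
\begin{equation}\label{incl}
S_k(N)\subseteq\{1,N\}\cup\{aN+bk:\ a\ge0,\ b\ge1\}.
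\end{equation}
The numbers $q$ and $qN$ are periods. If $N\le e$, then $S_N(N)=\{1,N\}$ and both statements hold. So let $N>e$.

Suppose that $f$ has a division $f'$ on $pq$ trees $T'_t$ with $qN\in\Per(f')$. Then $p\mid N$ and $p\le e<N$, so the induction hypothesis applies to $f'$ and $N/p$. For every $\sigma'\in\bigcap_t\Sigma(T'_t)$ we have $(p,\sigma')\in\Sigma$ and
$$S_{(p,\sigma')}(N)=\{1\}\cup p\,S_{\sigma'}(N/p).$$
As $\Per(f')\subseteq\Per(f)$, both statements follow.

Otherwise let $p,j,\kappa$ be given by Lemma \ref{key}. Then $2\le jp\le\kappa p\le e$. By \eqref{incl}, an element of $S_{jp}(N)$ other than $1$ and $N$ has the form $M=aN+bjp$ with $a\ge0$, $b\ge1$. If $a=0$ and $b\ge2$, then $qM$ is a period by (b). If $a\ge2$, or if $a=1$ and $b\ge2$, then $qM$ is a period by (c), because $2j>\kappa$. This leaves only $M=jp$ and $M=N+jp$, and proves (1).

For (2), suppose that one of these two numbers $M$ lies in $S_k(N)$ for all $2\le k\le e$. If $M=jp$, then $M\le e<N$, and by \eqref{incl} every $k\le e$ divides $M$. This is possible only when $e=M=p=2$, and then (a) applies. Now let $M=N+jp$. If $j=\kappa$, then (c) applies. If $j<\kappa$, then $N<M<N+\kappa p$, so \eqref{incl} with $k=\kappa p$ shows that $\kappa p\mid M$. Since $M>e\ge\kappa p$, we get $M\ge2\kappa p$, and the third condition in (c) holds.
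\end{proof}

\section{Construction of Maps with Few Periods}

The converse of Proposition \ref{red} is also proved for cyclic systems.

\begin{prop}\label{constr}
Let $T_0,\ldots,T_{q-1}$ be trees, let $\sigma\in\bigcap_i\Sigma(T_i)$ and let $N\ge1$. Then there is a cyclic system $f$ on these trees with $qN\in\Per(f)\subseteq qS_\sigma(N)$.
\end{prop}

\begin{proof}
We first describe an extension procedure. Suppose that $p\ge2$, $d=pq$, and $f$ is a cyclic system on pairwise disjoint limbs $L_t\subseteq T_t$, $t\in\ZZ_d$. Prolong $L_t$ beyond its root $a_t$ by a short arc $J_t$ without branch points, so that the sets $L_t\cup J_t$ are still disjoint. The closure $Z_i$ of the rest of $T_i$ is a subtree. Send $Z_i$ to a point $z_{i+1}\in Z_{i+1}$, and map $J_t$ homeomorphically onto the arc
$$[f(a_t),z_{t+1}]\subseteq L_{t+1}\cup J_{t+1}\cup Z_{t+1},$$
so that $f$ is continuous. A new periodic orbit is either $\{z_i\}$ or runs through the arcs $J_t$ in their cyclic order. In the latter case its period is $d$, because $f^d$ is increasing on the set of points of $J_0$ with this itinerary. Thus the only new period is $q$.

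Now we use induction on $N$. For $N=1$ we take a map which is constant on each tree. Let $N>1$ and $\sigma=(p,\sigma')$. If $p\mid N$, choose in each $T_i$ a family of $p$ disjoint limbs $L$ with $\sigma'\in\Sigma(L)$. Apply the induction hypothesis to these $pq$ limbs and to $N/p$, and extend. If $N<p$, choose only $N$ disjoint limbs in each tree, permute them cyclically by constant maps, and extend. The periods are then $q$ and $qN$.

It remains to treat the case $N>p$, $p\nmid N$. Put $n=qN$ and $d=pq$. Choose disjoint limbs $L_t\subseteq T_t$, $t\in\ZZ_d$, which are arcs, with roots $a_t$. Place distinct points $x_i\in L_i\setminus\{a_i\}$, $0\le i<n$, so that on each limb the subscripts increase away from the root and the last point is the endpoint. Put $I_i=[a_i,x_i]$ for $i<d$ and $I_i=[x_{i-d},x_i]$ for $i\ge d$. Let $Z_i$ be the closure of the part of $T_i$ outside the limbs. Send $Z_i$ to a point $z_{i+1}\in Z_{i+1}$, send $x_i$ to $x_{i+1}$ (with $x_n=x_0$), and map each $I_i$ homeomorphically onto the arc between the images of its ends. The covering relations among the $I_i$ are
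$$I_i\to I_{i+1}\ \ (i<n-1),\qquad I_{d-1}\to I_0,\qquad I_{n-1}\to I_i\ \ (i\equiv n\bmod d),\qquad I_{n-1}\to I_0.$$

A periodic orbit other than $\{z_i\}$ and $\{x_i\}$ follows a closed path in this directed graph, whose length is its period $m$. Suppose that the path uses the arrow $I_{n-1}\to I_0$ exactly $a$ times. Every other arrow changes the subscript by an amount which is at most $1$ and is congruent to $1$ modulo $d$. Hence $m=an+bd$ with $b\ge0$. If $b\ge1$, then $m\in qS_\sigma(N)$. If $b=0$, the path repeats the cycle $I_0\to I_1\to\cdots\to I_{n-1}\to I_0$. Along this cycle $f^n$ is increasing, so $m=n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{tails}, assuming Lemma \ref{key}]
The case $n=1$ is clear. For $n\ge2$, apply Propositions \ref{red} and \ref{constr} with $q=1$.
\end{proof}

\section{Discretization}

On a tree, an arc which covers itself need not contain a fixed point, because of the branch points inside it. We avoid this difficulty by composing $f$ with retractions. The resulting maps always have fixed points, and we can count those which are created by the retractions.

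Let $f$ be a cyclic system on trees $T_0,\ldots,T_{q-1}$, none of which is a point. Let $Q\subseteq F$ be a nonempty finite set with $f(Q)\subseteq Q$.

\begin{defn}
A \emph{cell} is the closure of a component of $F\setminus Q$. Let $m$ be a positive multiple of $q$. A \emph{word of length $m$} is a sequence $Y=(Y_t)_{t\in\ZZ}$ with $Y_{t+m}=Y_t$, where $Y_t$ is a subtree of $T_t$ which is a union of cells. The word is \emph{simple} if each $Y_t$ is a cell. We put
$$\phi_Y=(r_{Y_m}\circ f)\circ\cdots\circ(r_{Y_1}\circ f),\qquad
\iota(Y)=\#\{x\in Q\cap Y_0:\ \phi_Y(x)=x\}-1.$$
A \emph{track} over a simple word $W$ is a sequence $(W_t,x_t)_{t\in\ZZ}$ with $x_t\in Q\cap W_t$ and $x_{t+1}=r_{W_{t+1}}(f(x_t))$.
\end{defn}

All these retractions map points of $Q$ to points of $Q$. A simple word $W$ of length $m$ has exactly $\iota(W)+1$ tracks which repeat after $m$ steps.

\begin{prop}\label{add}
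For every word $Y$ of length $m$ we have $\iota(Y)=\sum_W\iota(W)$, where $W$ runs over the simple words of length $m$ with $W_t\subseteq Y_t$ for all $t$.
\end{prop}

\begin{proof}
Let $V_t$ be the space of formal real combinations of points of $Q\cap T_t$ whose coefficients sum to zero. The maps $f$ and $r_{Y_t}$ induce linear maps between these spaces, and $\iota(Y)$ is the trace of $\phi_Y$ on $V_0$. For $x,x'\in Q\cap T_t$ we have
$$r_{Y_t}(x)-r_{Y_t}(x')=\sum_{Z}\bigl(r_Z(x)-r_Z(x')\bigr),$$
where $Z$ runs over the cells in $Y_t$. Indeed, only the cells crossed by $[x,x']$ contribute, and their contributions telescope. So $r_{Y_t}=\sum_Zr_Z$ on $V_t$. Substitute this in $\phi_Y$, expand the product and take traces.
\end{proof}

For the word $Y_t=T_t$ we get
\begin{equation}\label{trace}
\sum_W\iota(W)=\#\{x\in Q\cap T_0:\ f^m(x)=x\}-1,
\end{equation}
where the sum is over all simple words of length $m$.

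\begin{rem}
For a periodic orbit on an interval, \eqref{trace} is the trace form of the computation of the characteristic polynomial in \cite[Section 4]{Wang}. Traces are used for vertex maps of trees in \cite{Be1,Be2}. Cells correspond to the discrete components of \cite{AGLMM}, and the inversion in the next proof is familiar from the theory of fixed point indices \cite{Do}.
\end{rem}

\begin{thm}\label{count}
Let $m>q$ be a multiple of $q$. Then $m\in\Per(f)$ in each of the following cases:\par
(1) some simple word $W$ of length $m$ has least period $m$, and $\iota(W)\ne0$;\par
(2) some track of least period $m$ lies over a simple word of smaller period.
\end{thm}

\begin{proof}
Suppose that $m\notin\Per(f)$. The left side of \eqref{trace} is the number of tracks which repeat after $m$ steps minus the number of simple words which do so. The same identity holds for every multiple of $q$. Since $m>q$ and no point of $Q$ has period $m$, M\"obius inversion shows that the number of tracks of least period $m$ equals the number of simple words of least period $m$.

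Let $W$ be such a word. The map $\phi_W$ has a fixed point $\xi_0$ in the tree $W_0$. Put $\xi_{t+1}=r_{W_{t+1}}(f(\xi_t))$. If no $\xi_t$ is in $Q$, then no retraction moves a point, and $f^t(\xi_0)\in W_t\setminus Q$ for all $t\ge0$. A point outside $Q$ lies in only one cell, so $\xi_0$ has period $m$, contrary to our assumption. Hence some $\xi_t$ is in $Q$, and by periodicity all of them are.

So there is a track of least period $m$ over each simple word of least period $m$. By the equality of the two numbers, there is exactly one over each such word and none over any other word. This excludes both (1) and (2).
\end{proof}

We now use this theorem to attach a family of open sets to a periodic orbit.

\begin{prop}\label{blocks}
Let $P$ be an orbit of period $n>q$. There are components $C_i$ of $T_i\setminus P$ such that the map $\psi$ given by
$$\psi(y)=r_{\overline{C_{i+1}}}(f(y)),\qquad y\in\partial C_i,$$
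has a periodic orbit $y_t\in\partial C_t$, $t\in\ZZ_d$, of period $d=pq$ with $p\ge2$. We have $d\in\Per(f)$ and $d\le n$.

If $d<n$, then there are pairwise disjoint open connected sets $A_t\subseteq T_t$, $t\in\ZZ_d$, with $y_t\in A_t$ and with the following properties.\par
(1) $\partial A_t$ is a nonempty finite subset of $C_t$, and $f(\partial A_t)\subseteq\partial A_{t+1}$.\par
(2) Put $G_t=A_t\cap\partial C_t$. A point $x\in T_t\setminus C_t$ lies in $A_t$ if and only if $r_{\overline{C_t}}(x)\in G_t$.\par
(3) $\psi(G_t)\subseteq G_{t+1}$, and for each $y\in G_t$ we have $\psi^k(y)=y_{t+k}$ for all large $k$.
\end{prop}

\begin{proof}
Take $Q=P$ and $m=q$ in \eqref{trace}. The right side is $-1$, so some simple word $(\overline{C_i})$ of length $q$ has $\iota=-1$. Then $\psi^q$ has no fixed point in the finite set $\partial C_0$, so it has an orbit of some period $p\ge2$ there. This gives the points $y_t\in P$, and $d\in\Per(f)$ by Theorem \ref{count}(2).

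Suppose that $d<n$. Then $P\not\subseteq\bigcup_i\overline{C_i}$, since otherwise $\psi=f$ on $P$. Let $K$ be the set of points whose forward orbit stays in $\bigcup_i\overline{C_i}$. It is closed and invariant, and it misses $P$. Hence $K\subseteq\bigcup_iC_i$. Let $A_t$ be the component of $T_t\setminus K$ containing $y_t$.

Suppose that $y,y'\in\partial C_t$ and $\psi^k(y)\ne\psi^k(y')$ for all $k\ge0$. The arcs $[\psi^k(y),\psi^k(y')]$ lie in $\bigcup_i\overline{C_i}$, and the image of each under $f$ contains the next. By compactness $[y,y']$ meets $K$. It follows that the $A_t$ are distinct, hence disjoint, and that the second assertion of (3) holds.

For $x\in T_t\setminus C_t$, the arc from $x$ to $r_{\overline{C_t}}(x)$ misses $C_t$ and therefore misses $K$. This proves (2). In particular, $f(y_t)\in A_{t+1}$.

The set $A_t\cap\overline{C_t}$ is connected, and by the definition of $K$ its image misses $K$. This image contains $f(y_t)$, so it lies in $A_{t+1}$. Together with (2), this gives $\psi(G_t)\subseteq G_{t+1}$. Finally, $\partial A_t$ is finite and nonempty because $A_t$ is a proper connected subset of a tree, and $\partial A_t\subseteq K\cap T_t\subseteq C_t$. So $\partial A_t$ lies in the closure of $A_t\cap C_t$, and
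$$f(\partial A_t)\subseteq\overline{A_{t+1}}\cap K=\partial A_{t+1}.$$
\end{proof}

We say that $P$ \emph{respects} the sets $A_t$ if $f(P\cap A_t)\subseteq A_{t+1}$ for every $t$.

\section{Proof of the Main Lemma}

An orbit which respects the sets $A_t$ will lead to a division. Most of this section deals with the opposite case. We begin with a lemma about the itinerary of a single point, in the spirit of kneading theory \cite{MT}.

\begin{lem}\label{knead}
Let $H$ be a tree which is the union of two subtrees $D$ and $E$ with $D\cap E=\{x\}$, and let $g:H\to H$. Suppose that
$$R=\{i\ge1:\ g^i(x)\in D\}$$
is a nonempty subset of $\{1,\ldots,\kappa\}$. Then there is $j$ with $\kappa/2<j\le\kappa$ such that, for every $b\ge2$, the map $g$ has an orbit of period $bj$ which meets $D$.
\end{lem}

\begin{proof}
The point $x$ is not periodic, since $R$ is finite. Let $s=\min R$, and let $j$ be the largest multiple of $s$ not exceeding $\kappa$. Then $j>\kappa/2$. Let $\ell$ be the largest element of $R$ such that all elements of $R$ up to $\ell$ are multiples of $s$. Put $m=bj$, so that $s\mid m$ and $m\ge2\ell$.

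Put $\chi_i=D$ for $i\in R$ and $\chi_i=E$ for the other $i\ge1$. Define a sequence $(W_i)_{i\in\ZZ}$ with $W_{i+m}=W_i$ by
$$W_i=\chi_i\quad(1\le i\le\ell),\qquad W_i=E\quad(\ell<i\le m).$$
Thus $W_i=D$ only if $s\mid i$. By the fixed point property there are $\xi_i\in W_i$ with $\xi_{i+m}=\xi_i$ and $\xi_{i+1}=r_{W_{i+1}}(g(\xi_i))$. We claim that $\Lambda=\{i:\xi_i=x\}$ is empty.

Suppose not. If $i\in\Lambda$, then the next element of $\Lambda$ is $i'=i+u$, where $u\ge1$ is least with $W_{i+u}\ne\chi_u$. We make two observations.

(i) If $s\nmid i$, then $W_{i+s}=E\ne\chi_s$. So $i'=i+s$, unless the letter $D$ occurs in $W$ strictly between $i$ and $i+s$, in which case $i'$ is its position. Consequently $\Lambda$ contains a multiple of $s$.

(ii) If $s\mid i$ and $0<i<m$, then $s\mid i'$ and $i'\le m$. For $i\ge\ell$ this holds because $i'=i+s$. For $i<\ell$ we have $\ell<i+\ell\le m$, so $W_{i+\ell}=E\ne\chi_\ell$ and $u\le\ell$. One of $W_{i+u}$ and $\chi_u$ is $D$, and in either case $s\mid u$.

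By (i), (ii) and periodicity, $\Lambda$ contains $0$ and $m$. Its first positive element must then be the element of $R$ which follows $\ell$, and this is not a multiple of $s$. The letter $D$ does not occur in $W$ strictly between $\ell$ and $m+s$. So by (i) the following elements of $\Lambda$ increase in steps of $s$ until they have passed $m$. This contradicts $m\in\Lambda$ and proves the claim.

It follows that $\xi_{i+1}=g(\xi_i)$ and $\xi_i\in W_i\setminus\{x\}$ for all $i$. Since $W_s=D$ while $W_i=E$ for $m/2<i\le m$, the period of this orbit is $m$.
\end{proof}

In the next three statements we keep the notation of Proposition \ref{blocks}. We assume that $T_0$ has at most $e$ endpoints, that $d<n$, and that $P$ does not respect the sets $A_t$. Put $\kappa=\lfloor e/p\rfloor$. One of the $p$ sets $A_t\subseteq T_0$ contains at most $\kappa$ endpoints of $T_0$. After shifting the subscripts by a multiple of $q$, we may assume that it is $A_0$. Let
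$$\tau=\min\{t\ge1:\ f^t(y_0)\notin A_t\}.$$
Our assumption on $P$ gives $\tau\le n$.

For $x,x'\in T_i\setminus C_i$, write $x\preceq x'$ if $x\in[r_{\overline{C_i}}(x'),x']$. This is a partial order whose minimal elements are the points of $\partial C_i$. By Proposition \ref{blocks}(2), a point comparable with a point of $A_t$ lies in $A_t$. Every point lies below an endpoint, and incomparable points have no common upper bound. Therefore
\begin{equation}\label{anti}
\text{$A_0\setminus C_0$ contains at most $\kappa$ pairwise incomparable points.}
\end{equation}
In particular, $1\le\#G_0\le\kappa$.

\begin{prop}\label{mult}
There is $j$ with $\kappa/2<j\le\kappa$ such that $bjd\in\Per(f)$ for all $b\ge2$.
\end{prop}

\begin{proof}
Consider finite sequences $x_u,\ldots,x_v$ with $x_t\in P\cap A_t$ and
$$x_u=y_u,\qquad x_{t+1}\preceq f(x_t)\quad(u\le t<v),\qquad f(x_v)\notin A_{v+1}.$$
The first $\tau$ points of the orbit of $y_0$ form such a sequence. Take a shortest one. Then $v>u$, since $f(y_u)\in A_{u+1}$. Extend it backwards by $x_t=y_t$ for $u-d<t<u$. The relation $x_{t+1}\preceq f(x_t)$ still holds.

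We never have $x_{t'}\preceq x_t$ with $t<t'$. Indeed, this would give $t'\equiv t\pmod d$. If $t>u$, we could delete $x_t,\ldots,x_{t'-1}$. If $t\le u$, then $x_t$ is minimal, so $x_{t'}=y_{t'}$ with $t'>u$, and we could start the sequence at $t'$.

On the other hand, $x_{u+1}\preceq f(y_u)$ implies $x_{u+1-d}=y_{u+1}\preceq x_{u+1}$, and the inequality is strict by what was just shown. So there is a largest $c$ such that $x_c\prec x_t$ for some $t>c$. The points $x_{c+1},\ldots,x_v$ are pairwise incomparable. By \eqref{anti}, at most $\kappa$ of their subscripts are multiples of $d$, and hence
$$v-c<(\kappa+1)d.$$

Remove from $\overline{A_t}$ all points which lie strictly above one of $x_{c+1},\ldots,x_v$. What remains is a subtree $H_t$ containing $\partial A_t$. Define a cyclic system $h$ on the disjoint union of $H_0,\ldots,H_{d-1}$ by $h=r_{H_{t+1}}\circ f$ on $H_t$. None of $x_c,\ldots,x_v$ has been removed, and
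$$h(x_t)=x_{t+1}\quad(c\le t<v),\qquad h(x_v)\in\partial A_{v+1},\qquad h(\partial A_t)\subseteq\partial A_{t+1}.$$

Let $g=h^d$ on $H_c$. Put $D=\{x\in H_c:x_c\preceq x\}$ and $E=(H_c\setminus D)\cup\{x_c\}$. The set $D$ misses $\partial A_c$. By the choice of $c$, some $g^i(x_c)$ with $i\ge1$ lies in $D$, while $g^i(x_c)\in\partial A_c$ for $i>\kappa$. So Lemma \ref{knead} gives $j$ and, for each $b\ge2$, an orbit of $h$ of period $bjd$ which meets $D$.

This periodic orbit cannot meet the sets $\partial A_t$ or the points $x_{c+1},\ldots,x_v$, for then it would be contained in $\bigcup_t\partial A_t$. But whenever one of the retractions moves a point, it moves it to one of these places. So $h=f$ on the orbit. As the sets $A_t$ are disjoint, it is an orbit of $f$ of period $bjd$.
\end{proof}

For the remaining periods we apply Section 4 with
$$Q_0=\bigcup_t\partial A_t,\qquad Q=P\cup Q_0.$$
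Each $A_t$ is a component of $F\setminus Q_0$. The set $X_t=\overline{A_t\cap C_t}$ is a cell, and $Q\cap X_t=\partial A_t\cup G_t$. The map $r_{X_{t+1}}\circ f$ equals $f$ on $\partial A_t$ and equals $\psi$ on $G_t$. Since $\#G_0\le\kappa$, Proposition \ref{blocks}(3) gives
\begin{equation}\label{settle}
\psi^t(G_0)=\{y_t\}\qquad\text{for }t\ge(\kappa-1)d.
\end{equation}
We call a simple word $W$ \emph{trivial} if $W_t=X_t$ for all $t$.

\begin{lem}\label{run}
Let $W$ be a nontrivial simple word of length $m$ with $\iota(W)\ne0$ and $W_t=X_t$ for $0\le t\le\kappa d$. Then $m\in\Per(f)$.
\end{lem}

\begin{proof}
Let $\lambda$ be the largest integer such that $W_t=X_t$ for $0\le t\le\lambda$. Among the words of length $m$ which satisfy the hypotheses, choose $W$ with $\lambda$ maximal. Let $m'$ be its least period. Then $\lambda<m'$, since otherwise $X_{m'}=X_0$ and $W$ would be trivial. In particular $m>q$. By Theorem \ref{count}(1), it is enough to show that $m'=m$.

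Suppose that $m'<m$. The string $X_0\ldots X_\lambda$ occurs at positions $0$ and $m'$, and both occurrences are followed by the same cell $Z\ne X_{\lambda+1}$. Replace the first occurrence by $X_0\ldots X_{\lambda+d}$ and the second by $X_0\ldots X_{\lambda-d}$. We obtain a nontrivial simple word $W'$ of length $m$.

The map from $Q\cap X_0$ to $Q\cap Z$ obtained by following the string $X_0\ldots X_\mu Z$ is the same for $\mu=\lambda-d,\lambda,\lambda+d$. On $G_0$ this follows from \eqref{settle}. On $\partial A_0$ it holds because $f^{\mu+1}(\partial A_0)\subseteq X_{\lambda+1}$ and $r_Z$ is constant on $X_{\lambda+1}$. So $\iota(W')=\iota(W)$, which contradicts the maximality of $\lambda$.
\end{proof}

\begin{prop}\label{sums}
Let $m=an+bd$ with $a,b\ge1$. Then $m\in\Per(f)$ if $a\ge2$, or if $b\ge\kappa$, or if $d\mid m$ and $m\ge2\kappa d$.
\end{prop}

\begin{proof}
Define a sequence $(U_t)$ of components of $F\setminus Q_0$, with $U_{t+m}=U_t$, as follows. For $0\le t\le bd$ let $U_t=A_t$. For $bd\le t\le m$ let $U_t$ be the component containing $f^{t-bd}(y_0)$. We call $t$ a \emph{break} if the pair $(U_{t-1},U_t)$ is not of the form $(A_i,A_{i+1})$. The first positive break is $bd+\tau\le m$.

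Let $Y$ be the word of length $m$ with $Y_t=X_t$ for $0\le t\le bd$ and $Y_t=\overline{U_t}$ for $bd<t<m$. Then $\phi_Y(y_0)=y_0$. The images of $\partial A_0$ along $Y$ lie in $\partial A_t$ until the first break $t=bd+\tau$. At this time they are all sent to one point, because $Y_t\subseteq\overline{U_t}$ meets $\overline{A_t}$ in at most one point. They remain in $Q_0$ throughout. So $\phi_Y$ maps $\partial A_0$ to a single point of $\partial A_0$, which is a second fixed point. Thus $\iota(Y)\ge1$.

By Proposition \ref{add} there is a simple word $W$ of length $m$ with $W_t\subseteq Y_t$ and $\iota(W)\ne0$. The cell $W_t$ determines $U_t$. In particular $W$ is nontrivial, and if $b\ge\kappa$ we are done by Lemma \ref{run}. If $W$ has least period $m$, we are done by Theorem \ref{count}(1). So we may assume that $W$, and hence $(U_t)$, repeats after $m/k$ steps for some $k\ge2$.

This is impossible if $a\ge2$. Let $\nu$ be the number of breaks modulo $m$, and let $w'_i$, $i\in\ZZ_\nu$, be the distances between consecutive breaks. This sequence has period $\nu/k$. Deleting $U_0,\ldots,U_{bd-1}$ leaves the itinerary of $P$ repeated $a$ times. This shortens one of the distances, say $w'_0$, and produces a sequence $(w_i)$ of period $\nu/a$ with $w_i=w'_i$ for $i\ne0$. If $a=k=2$, then $w'_0=w'_{\nu/2}=w_{\nu/2}=w_0$. Otherwise $\nu/k+\nu/a<\nu$, and
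$$w'_0=w'_{\nu/k}=w_{\nu/k}=w_{\nu/k+\nu/a}=w'_{\nu/k+\nu/a}=w'_{\nu/a}=w_{\nu/a}=w_0.$$
Both conclusions contradict $w'_0=w_0+bd$.

There remains the case $d\mid m$, $m\ge2\kappa d$. The first positive break is at most $m/k$, so $\tau\le m/2$ and $\kappa d+\tau\le m$. Let $Y'$ be the word of length $m$ with $Y'_t=X_t$ for $0\le t\le\kappa d$ and $Y'_t=\overline{A_t}$ for $\kappa d<t<m$. Along $Y'$, every point of $G_0$ reaches $y_0$ at time $\kappa d$ by \eqref{settle}. It falls into $Q_0$ at time $\kappa d+\tau$ and stays there. So $\phi_{Y'}$ has no fixed point in $G_0$. For the trivial word $X$ of length $m$, the map $\phi_X$ has exactly one fixed point in $G_0$, and it agrees with $\phi_{Y'}$ on $\partial A_0$. Therefore
$$\iota(Y')=\iota(X)-1.$$
By Proposition \ref{add}, some nontrivial simple word $W'$ of length $m$ with $W'_t\subseteq Y'_t$ has $\iota(W')\ne0$. Now Lemma \ref{run} applies.
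\end{proof}

We can now combine these results.

\begin{proof}[Proof of Lemma \ref{key}]
Fix an orbit $P_0$ of $f$ of period $n$. Consider cyclic systems $g$ on the same trees with $g=f$ on $P_0$ and $\Per(g)\subseteq\Per(f)$, together with pairwise disjoint subtrees $B_t\subseteq T_t$, $t\in\ZZ_k$, such that
$$q\mid k,\qquad k>q,\qquad g(B_t)\subseteq B_{t+1},\qquad P_0\subseteq\bigcup_tB_t.$$
One example is $f$ together with the points of $P_0$. Choose these data with $k$ minimal, and note that $k\mid n$. A division of $g$ is a division of $f$, so we may assume that $g=f$.

Let $\pi$ be the quotient map which collapses each $B_t$ to a point. Then $f$ induces a cyclic system $\bar f$ on the trees $\pi(T_i)$, and the collapsed points form an orbit $P$ of period $k$. The tree $\pi(T_0)$ has at most $e$ endpoints. Moreover $\Per(\bar f)\subseteq\Per(f)$: periodic orbits other than $P$ lift, and $f^k$ has a fixed point in $B_0$. Apply Proposition \ref{blocks} to $\bar f$ and $P$. It gives $d=pq\le k$ with $d\in\Per(f)$. There are three cases.

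\emph{Case 1: $d=k$.} All the sets $B_t\subseteq T_i$ meet the boundary of the connected set $\pi^{-1}(C_i)$. Cutting $T_i$ at a point of this set close to each $B_t$, we obtain $p$ disjoint limbs which contain them. So the restriction of $f$ to $\bigcup_tB_t$ is a division with an orbit of period $n$, contrary to the hypothesis.

\emph{Case 2: $d<k$, and $P$ respects the sets $A_t$.} The sets $A'_t=\pi^{-1}(A_t)$ are open, connected and pairwise disjoint. They cover $P_0$, and $f(P_0\cap A'_t)\subseteq A'_{t+1}$. Since $\partial A_t$ misses $P$, we also have $f(\partial A'_t)\subseteq\partial A'_{t+1}$. Put $T'_t=\overline{A'_t}$, and define $g=r_{T'_{t+1}}\circ f$ on $T'_t$ and $g=f$ elsewhere. This map is well defined and continuous, and it equals $f$ on $P_0$. If $g(x)\ne f(x)$, then $x$ is not in the invariant set $\bigcup_t\partial A'_t$ but $g(x)$ is, so $x$ is not periodic. Hence $\Per(g)\subseteq\Per(f)$.

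The components of $\bigcup_tT'_t$ are subtrees which $g$ permutes cyclically. Their number is a multiple of $q$ and is at most $d<k$. By the minimality of $k$ it equals $q$. So $g$ has an orbit of period $q$ in this union, with points $z_i\in T_i$. Since $g(T'_t)\subseteq T'_{t+1}$, the point $z_i$ belongs to every $T'_t$ with $t\equiv i\pmod q$. The corresponding $p$ disjoint open sets $A'_t$ all have $z_i$ on their boundary, so they lie in different components of $T_i\setminus\{z_i\}$. Each of these components contains a limb homeomorphic to its closure. Thus $T_i$ has $p$ disjoint limbs containing copies of these trees $T'_t$.

Let $f'$ be the cyclic system induced by $g$ on the disjoint union of the $T'_t$. The copies of the points $z_i$ form an orbit of period $d\in\Per(f)$. Every other periodic orbit of $f'$ is an orbit of $g$ of the same period. So $f'$ is a division of $f$ with $n\in\Per(f')$, again contrary to the hypothesis.

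\emph{Case 3: $d<k$, and $P$ does not respect the sets $A_t$.} We have already proved (a), and Proposition \ref{mult} applied to $\bar f$ gives (b). Finally, $an+bd=a'k+bd$ with $a'=an/k\ge a$. So Proposition \ref{sums}, applied to $\bar f$ and its orbit $P$ of period $k$, gives (c).
\end{proof}

\end{document}
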